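\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lang}{\mathrm{Lang}}
\newcommand{\Traces}{\mathrm{Traces}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\fin}{\mathsf{end}}

\title{A Short Proof that Language Preservation is Undecidable\\ in Parametric Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andr\'e, Lime and Markey proved that one cannot decide whether a parametric timed automaton (PTA) has a second parameter valuation with the same untimed language as a given one. We give a short proof of this theorem, directly from the halting problem of two-counter machines. Our automaton does not simulate the machine. It reads a sequence of instructions, guesses an error, and confirms the guess by comparing the duration of the run with the parameter. It has two clocks and one parameter, which is tested only on the last edge of a run. The proof covers discrete and continuous time, and integer and rational valuations. Small modifications handle trace preservation, the robust and time-bounded problems, and L/U-PTA. They also show that language and trace preservation are undecidable for L-PTA and U-PTA, which was left open.
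\end{abstract}

\noindent\textbf{Keywords:} parametric timed automata, language preservation, trace preservation, undecidability.

\section{Introduction}

\paragraph{Timed Automata.}
A timed automaton~\cite{AD94} is a finite automaton whose edges can reset clocks and compare them with constants. When these constants are design choices, one would like to know whether they can be changed without affecting the possible sequences of actions. This is the \emph{language-preservation problem}. In the \emph{trace-preservation problem}, the sequences of locations must be unaffected too.

\paragraph{Parametric Timed Automata.}
Both problems are stated for parametric timed automata (PTA)~\cite{AHV93}, where the adjustable constants are named parameters. Andr\'e, Lime and Markey~\cite[Theorem~3.1]{ALM20}, extending~\cite{AM15}, proved that language preservation is undecidable with one parameter. They went on to treat traces, robust and time-bounded variants, and the L/U-PTA of~\cite{HRSV02}.

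Their proof goes through reachability. It simulates a two-counter machine with four parametric clocks, keeping the counters and a step count modulo the parameter. Each instruction needs a module that resets the clocks at suitable moments and in a varying order, and each module has to be verified. A further gadget converts reachability into language preservation. The same encoding is used for parametric event-recording automata in~\cite{AL18}. Bene\v{s}, Bezd\v{e}k, Larsen and Srba~\cite{BBLS15} have a three-clock encoding of the same kind for reachability. Tan and Wang~\cite{TW26} recently obtained undecidability of reachability with two clocks and two parameters, by a much longer argument based on Diophantine equations.

\paragraph{Our Contributions.}
We show that no simulation is needed. A word is missing from a language only if \emph{all} runs fail to read it, so each run needs to check only \emph{one} condition on \emph{one} counter. Our automaton reads a sequence~$w$ of instructions. It normally spends one time unit per instruction. Up to a guessed position, however, it spends two units on each increment of a chosen counter and none on each decrement. The total duration is therefore
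\[
  |w| + (\text{value of the counter at the guessed position}),
\]
and one final comparison with the parameter checks the guess. The whole construction is a table with four rows, and its correctness is a pair of inequalities.

The result is also stronger. Only one clock is compared with the parameter, a case in which reachability is decidable for integer parameters~\cite{AHV93,BBLS15}. This answers the question in~\cite{ALM20} of whether three parametric clocks suffice. We also settle two other cases left open there: trace preservation with a bounded number of clocks and no diagonal constraints, and language and trace preservation for L-PTA and U-PTA.

Guessing an error in a purported computation is a classical technique. The closest uses we know are by Almagor, Boker and Kupferman~\cite{ABK11} for weighted automata, where weights track one counter and can be made nonnegative by a uniform shift, and by Almagor, Boker, Hofman and Totzke~\cite{ABHT20}, who ask whether some initial value makes a one-counter net universal. From~\cite{AM15,ALM20} we keep the reference value~$0$ and the idea of relating the parameter to the length of a computation. What we add is the observation that the duration of a run, compared once with the parameter, checks both the length and the counters. The only result our proofs rely on is the undecidability of halting for two-counter machines~\cite{Min67}.

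\paragraph{Outline.}
Section~\ref{sec:def} fixes the notation. Section~\ref{sec:lang} contains the entire proof of the main theorem. The rest of Section~\ref{sec:general} derives the variants, Section~\ref{sec:sub} treats subclasses of PTA, and Section~\ref{sec:concl} sums up.

\section{Definitions}\label{sec:def}

\subsection{Syntax of Parametric Timed Automata}

A \emph{guard} is a conjunction of comparisons $x\bowtie c$ and $x\bowtie p$, where $x$ is a clock, $c\in\N$, $p$ is a parameter and ${\bowtie}\in\{<,\le,=,\ge,>\}$.

\begin{definition}
A \emph{PTA} consists of finite sets of actions, locations, clocks, parameters and edges, and an initial location. An edge has a source and a target location, an action (its label), a guard, and a set of clocks to reset.
\end{definition}

The model of~\cite{ALM20} also allows invariants and comparisons $x\bowtie p+c$ and $p\bowtie c$. We do not need them, and our results hold a fortiori for that model.

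A clock is \emph{parametric} if some guard compares it with a parameter. A parameter~$p$ is an \emph{upper-bound} parameter if it occurs only as $x<p$ or $x\le p$, and a \emph{lower-bound} parameter if it occurs only as $x>p$ or $x\ge p$. In an \emph{L/U-PTA} every parameter is of one of these kinds. An \emph{L-PTA} has only lower-bound parameters, and a \emph{U-PTA} only upper-bound parameters.

\subsection{Semantics of Parametric Timed Automata}

A \emph{valuation}~$v$ gives each parameter a nonnegative value, integer or rational according to the setting. We write $\A[v]$ for the PTA~$\A$ with these values substituted. When there is a single parameter~$p$, we also write $p$ for its value.

A \emph{configuration} is a location together with a value for each clock. Initially all clocks are~$0$. A \emph{move} adds a delay~$d\geq 0$ to all clocks, then follows an edge whose guard holds and performs its resets. Delays are real in continuous time and integer in discrete time. As in~\cite{ALM20}, a \emph{run} is a maximal sequence of moves from the initial configuration: it is infinite, or it ends in a configuration from which no move is possible.

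The \emph{word} of a run is its sequence of actions. Its \emph{trace} also records the source location of each move. We write $\Lang(\A[v])$ and $\Traces(\A[v])$ for the sets of words and traces of the runs of~$\A[v]$.

\subsection{Problems}

\begin{definition}
The \emph{language-preservation problem} takes a PTA~$\A$ and a reference valuation~$v$, and asks whether $\Lang(\A[v'])=\Lang(\A[v])$ for some $v'\ne v$. Its \emph{robust} version asks for a $v'\neq v$ such that every valuation on the segment from $v$ to~$v'$ gives this language. The \emph{trace-preservation problem} and its robust version are defined in the same way with $\Traces$.
\end{definition}

Over \emph{bounded time}, a PTA is observed only up to a given time horizon. Our time-bounded results use PTA whose runs never exceed the horizon, so that this restriction has no effect on them.

\section{Undecidability of the Preservation Problems in General}\label{sec:general}

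\subsection{Undecidability of the Language Preservation Problem}\label{sec:lang}

\begin{theorem}\label{thm:main}
Language preservation is undecidable for PTA with one parameter, in discrete and in continuous time, with integer and with rational valuations. This holds already with two clocks, only one of which is parametric.
\end{theorem}

\begin{proof}
A \emph{two-counter machine}~$\M$ has a finite set~$S$ of states and a finite set~$T$ of transitions. One state, the halting state, has no outgoing transition. Every other state has either one outgoing transition, an \emph{increment} of a counter $k\in\{1,2\}$, or two, a \emph{zero test} and a \emph{decrement} of the same counter. A zero test can be executed when its counter is~$0$, and a decrement when its counter is positive. The machine starts in a state~$s_0$ with both counters at~$0$. Whether it reaches the halting state is undecidable~\cite{Min67}.

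A \emph{path} is a sequence of consecutive transitions from~$s_0$, with the counters ignored. It is \emph{maximal} if it is infinite or ends in the halting state. Let $\delta_k(t)\in\{-1,0,1\}$ be the effect of transition~$t$ on counter~$k$, and extend $\delta_k$ to words by addition. A finite path~$w$ can be executed, and is then called a \emph{computation}, exactly when for $k=1,2$:
\begin{align}
 \delta_k(u)&\ge 0 &&\text{for every prefix $u$ of $w$,}\label{eq:c1}\\
 \delta_k(u)&\le 0 &&\text{for every prefix $u$ of $w$ that ends with a zero test of counter $k$.}\label{eq:c2}
\end{align}
Since $\M$ is deterministic, it halts if and only if, for some $n\in\N$, it has no computation of length~$n$.

We build a PTA~$\A$ with actions $T\cup\{\#\}$, clocks $x$ and~$y$, and parameter~$p$. Its locations are the pairs $(q,m)$, where $q\in S\cup\{\init,\fin\}$ and $m\in\{1,2,3,4\}$ is a \emph{mode}. The initial location is $(\init,1)$. Modes $1$ and~$2$ follow the corresponding counter. Mode~$3$ claims that the path is too short or violates~\eqref{eq:c1}. Mode~$4$ claims that it is too long or violates~\eqref{eq:c2}. Put $\delta_3=\delta_4=0$. Every edge resets~$y$, no edge resets~$x$, and the edges are as follows:
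\[
\begin{array}{l|c|c|l}
 &\text{edge}&\text{label}&\text{guard}\\\hline
 \text{start}&(\init,1)\to(s_0,m)&\#&y=0\\
 \text{step}&(s,m)\to(s',m')&t&y=1+\delta_m(t)\\
 \text{exit}&(s,3)\to(\fin,3)&\#&y=1\ \wedge\ x<p\\
 \text{exit}&(s,4)\to(\fin,4)&\#&y=0\ \wedge\ x\ge p
\end{array}
\]
Here $s$ ranges over~$S$, $m$ over all modes, and $t$ over the transitions from $s$ to a state~$s'$. A step may always keep its mode, that is, $m'=m$. If $m\in\{1,2\}$, it may also go to $m'=3$, and it may go to $m'=4$ when $t$ is a zero test of counter~$m$.

A guard $y=d$ just prescribes the delay~$d$. All delays are thus integers, and discrete and continuous time give the same runs. Let
\[
 W=\{\#w \mid w\text{ is a maximal path}\}\ \cup\ \{\#w\# \mid w\text{ is a finite path}\}.
\]

\begin{lemma}\label{lem:main}
For every $p\ge0$, with $n=\lceil p\rceil-1$,
\[
 \Lang(\A[p])=W\setminus\{\#w\#\mid w\text{ is a computation of length }n\}.
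\]
\end{lemma}

\begin{proof}
From $(s,m)$, every transition leaving~$s$ can be read, whatever the value of~$x$. So a run without an exit reads $\#w$ for a maximal path~$w$, and a run with an exit reads $\#w\#$ for a finite path~$w$. Hence $\Lang(\A[p])\subseteq W$. For every maximal path~$w$, the word $\#w$ is read by staying in mode~$1$, which has no exit.

Now fix a finite path~$w$. To read $\#w\#$, a run must enter mode $3$ or~$4$. It does so either from a mode $k\in\{1,2\}$, on the last letter of a nonempty prefix~$u$ of~$w$, or on the start edge, in which case we let $u$ be empty. The letters of~$u$ take $|u|+\delta_k(u)$ time units and the remaining letters take one unit each. After~$w$, clock~$x$ therefore has the integer value
\[
 X=|w|+\delta_k(u).
\]
Mode~$3$ can be entered with any $k$ and~$u$, and its exit is available when $X+1<p$, that is, when $X<n$. Mode~$4$ can be entered exactly when $u$ is empty or ends with a zero test of counter~$k$, and its exit is available when $X\ge p$, that is, when $X>n$. So $\#w\#$ is missing from the language if and only if, for $k=1,2$:
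\begin{align*}
 |w|+\delta_k(u)&\ge n &&\text{for every prefix $u$ of $w$,}\\
 |w|+\delta_k(u)&\le n &&\text{for every prefix $u$ that is empty or ends with a zero test of counter $k$.}
\end{align*}
For the empty prefix these inequalities say that $|w|=n$. Given this, the others are \eqref{eq:c1} and~\eqref{eq:c2}.
\end{proof}

Take the reference value $p=0$. Then $n=-1$, and the language is~$W$. As $p$ ranges over the positive integers, or over the positive rationals, $n$ ranges over~$\N$. Hence some $p\ne0$ gives the language~$W$ if and only if, for some $n\in\N$, there is no computation of length~$n$. This holds if and only if $\M$ halts.
\end{proof}

\begin{remark}
The proof does not depend on the use of maximal runs. If the language is defined by all finite sequences of moves, it suffices to let $W$ consist of the empty word and the words $\#w$ and $\#w\#$ for finite paths~$w$.
\end{remark}

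\subsection{Undecidability of the Trace Preservation Problem}

\begin{theorem}\label{thm:trace}
Trace preservation is undecidable for PTA with one parameter and five clocks, only one of which is parametric, in all the settings of Theorem~\ref{thm:main}.
\end{theorem}

The traces of~$\A$ reveal its guesses, so we must hide them. As in~\cite{ALM20}, we move information from locations into clocks. Here only the four modes have to be hidden.

Call a PTA \emph{layered} if its locations form a set $Q\times\{1,2,3,4\}$, its initial location is some $(q_0,1)$, and:
\begin{itemize}
\item every edge resets a fixed clock~$y$, and no edge decreases the mode;
\item the $Q$-component of the target of an edge is determined by its label and the $Q$-component of its source;
\item under every valuation, all delays in all runs are at most~$2$.
\end{itemize}
The PTA~$\A$ is layered, so Theorem~\ref{thm:trace} follows from the next lemma.

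\begin{lemma}\label{lem:hide}
From a layered PTA~$\C$ one can construct a PTA~$\C'$ with three more clocks such that, for all valuations $v$ and~$v'$,
\[
 \Traces(\C'[v])=\Traces(\C'[v'])\iff\Lang(\C[v])=\Lang(\C[v']).
\]
The construction adds no comparison with a parameter, and makes each run $3$ time units longer.
\end{lemma}

\begin{proof}
Put $z_1=y$ and add clocks $z_2,z_3,z_4$. The locations of~$\C'$ are the elements of~$Q$ and a new initial location. A single edge leaves the latter: it goes to~$q_0$, has label~$\#$ and guard $y=3$, and resets the clocks of~$\C$. Each edge of~$\C$ from $(q,m)$ to $(q',m')$ becomes an edge from $q$ to~$q'$ with the same label. It additionally resets $z_1,\dots,z_{m'}$, and its guard is strengthened by
\begin{equation}\label{eq:mode}
 \bigwedge_{j\le m} z_j\le2\ \wedge\ \bigwedge_{j>m}z_j\ge3 .
\end{equation}

Say that the clocks \emph{encode} mode~$m$ if $z_j=0$ for $j\le m$ and $z_j\ge3$ for $j>m$. After the first edge they encode mode~$1$. Suppose they encode mode~$m$. Every later guard contains $z_1\le2$, so the next delay is at most~$2$. After any such delay, \eqref{eq:mode} holds for~$m$ and for no other mode. The available moves are thus exactly those of~$\C$ in mode~$m$. Since $m'\ge m$, the clocks encode~$m'$ after the resets.

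Hence $\Lang(\C'[v])=\#\cdot\Lang(\C[v])$. In~$\C'$ the word of a run determines its locations, independently of~$v$. So two valuations give the same traces if and only if they give the same language.
\end{proof}

\subsection{Undecidability of the Robust Problems, and over Bounded Time}

From here on, the statements about robustness and bounded time concern continuous time and rational valuations. As in~\cite{ALM20}, a small parameter takes over the role of a large one. In our setting this is only a change of time unit.

\begin{theorem}\label{thm:robust}
Language preservation and its robust version are undecidable for PTA with two clocks and one parameter. The same holds for trace preservation with five clocks. All four problems remain undecidable when the parameter is restricted to $[0,1]$, and over bounded time.
\end{theorem}

\begin{proof}
First split the steps of~$\A$. A step from $(s,m)$ with label~$t$ and delay~$d$ becomes two consecutive edges through a new location $(t,m)$. Both have label~$t$ and reset~$y$, and their guards are $y=\lfloor d/2\rfloor$ and $y=\lceil d/2\rceil$. The effect on the language is to apply the injective map~$h$ that doubles every letter of~$T$. Each edge now has delay $0$ or~$1$. Call the latter edges \emph{ticks}, so that $x$ counts the ticks.

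Next, replace the exit tests $x<p$ and $x\ge p$ by $x<1$ and $x\ge1$. Replace each tick by two copies, in which $y=1$ becomes, respectively,
\[
 y=p\ \wedge\ x<1 \qquad\text{and}\qquad y\le p\ \wedge\ x=1 .
\]
Call the result~$\B$. From a configuration with $y=0$ and $x\le1$, exactly one of these two constraints can be met, and the delay is $\min(p,1-x)$. After $j$ ticks we thus have $x=\min(jp,1)$. In particular, no run lasts more than one time unit.

For $p>0$, the test $x<1$ holds after $j$ ticks if and only if $j<1/p$. Hence
\[
 \Lang(\B[p])=h\bigl(\Lang(\A[1/p])\bigr).
\]
For $p=0$, clock $x$ stays at~$0$ and the exit from mode~$3$ is always available, so $\Lang(\B[0])=h(W)$. By Lemma~\ref{lem:main}, the set of values~$p$ with $\Lang(\B[p])=\Lang(\B[0])$ is
\begin{equation}\label{eq:set}
 \{0\}\ \text{ if $\M$ does not halt,}\qquad
 \Bigl[0,\tfrac1{N+1}\Bigr)\ \text{ if $\M$ halts after exactly $N$ steps.}
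\end{equation}
This proves the claims about languages, with time horizon~$1$. The PTA~$\B$ is layered, with $Q=S\cup T\cup\{\init,\fin\}$. Lemma~\ref{lem:hide} gives the claims about traces, with time horizon~$4$.
\end{proof}

\section{Undecidability for Subclasses of PTA}\label{sec:sub}

\subsection{L/U-PTA}

Following~\cite{ALM20}, we split the parameter in two and use the language to force the two halves to be equal.

\begin{theorem}\label{thm:lu}
Theorem~\ref{thm:robust} also holds for L/U-PTA with one lower-bound and one upper-bound parameter.
\end{theorem}

\begin{proof}
In~$\B$, replace $y=p$ by $p_l\le y\le p_u$, and $y\le p$ by $y\le p_u$. Add two edges from $(\init,1)$ to $(\fin,1)$ that reset~$y$. They have fresh labels $a$ and~$b$, and respective guards
\[
 p_l\le y\le p_u\ \wedge\ y\le1 \qquad\text{and}\qquad p_l\le y<p_u\ \wedge\ y\le1 .
\]
The language contains the word~$a$ but not the word~$b$ if and only if $p_l=p_u\le1$. In that case it equals $\Lang(\B[p_l])\cup\{a\}$. So the valuations with the same language as $(0,0)$ are the pairs $(p,p)$ with $p$ in the set~\eqref{eq:set}. Under every valuation, $x$ still never exceeds~$1$. The automaton is layered, and Lemma~\ref{lem:hide} applies.
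\end{proof}

\subsection{L-PTA and U-PTA}

In~$\A$ the parameter is tested only at the end of a run. At that point, a test can be replaced by the \emph{impossibility} of a move guarded by its negation. The missing kind of bound then comes from the property rather than from the guards, in the spirit of the result of~\cite{ALR18} on TCTL for U-PTA.

\begin{theorem}\label{thm:u}
Theorems~\ref{thm:main} and~\ref{thm:trace} also hold for U-PTA and for L-PTA, hence for L/U-PTA with integer parameters.
\end{theorem}

\begin{proof}
To obtain a U-PTA, modify~$\A$ as follows. All new edges have label~$\#$ and reset~$y$.
\begin{itemize}
\item Delete the test $x\ge p$ from the exits of mode~$4$, and add a loop on $(\fin,4)$ with guard $y=0\wedge x<p$.
\item Add an edge from each $(s,1)$, $s\in S$, to $(\fin,1)$, and a loop on $(\fin,1)$, all with guard $y=0$.
\end{itemize}
A run entering $(\fin,4)$ stops there if $x\ge p$, and otherwise loops forever. So the words $\#w\#$ in the language are the same as before. The words $\#w$, for maximal paths~$w$, are still read in mode~$2$. The only new words are $\#w\#^\omega$ for finite paths~$w$, and all of them are read in mode~$1$, whatever the value of~$p$. The language has thus gained a fixed set of words disjoint from~$W$, and the same values of~$p$ preserve it.

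For an L-PTA, change only the first item: delete $x<p$ from the exits of mode~$3$, and add a loop on $(\fin,3)$ with guard $y=0\wedge x\ge p$. A run entering $(\fin,3)$ stops there exactly when $x<p$, and the argument is the same. Both automata are layered, so Lemma~\ref{lem:hide} gives the results for traces.
\end{proof}

\section{Conclusion and Perspectives}\label{sec:concl}

The undecidability of language preservation needs only an automaton that adds up delays and compares their sum once with a parameter. Table~\ref{tab:summary} lists what follows from this construction.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Class & Parameters & Versions & Theorems\\\hline
PTA & one, integer or rational & plain & \ref{thm:main}, \ref{thm:trace}\\
PTA & one, rational in $[0,1]$ & plain and robust, also in bounded time & \ref{thm:robust}\\
L/U-PTA & two, rational in $[0,1]$ & plain and robust, also in bounded time & \ref{thm:lu}\\
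L-PTA, U-PTA & one, integer or rational & plain & \ref{thm:u}\\\hline
\end{tabular}
\caption{Undecidable cases, with two clocks for languages and five for traces.}
\label{tab:summary}
\end{table}

Our automata are nondeterministic in an essential way, so these results are consistent with the decidability results of~\cite{ALM20} for deterministic classes. Their alphabet depends on the machine, whereas the construction of~\cite{ALM20} uses a single letter. We have not revisited the auxiliary results of that paper on language inclusion, zero-delay cycles and time-bounded reachability.

\paragraph{Future Work.}
Our reductions do not settle the robust problems for L-PTA and U-PTA, because the ticks of~$\B$ use the parameter as both a lower and an upper bound. We also leave open how many clocks are needed to make trace preservation undecidable.

\end{document}
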